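\documentclass[10pt]{amsart}
\usepackage{amssymb,amsmath,amsthm}
\usepackage[all]{xy}

\theoremstyle{plain}
\newtheorem{T}{Theorem}[section]
\newtheorem{TL}[T]{Lemma}
\newtheorem{Prop}[T]{Proposition}
\theoremstyle{definition}
\newtheorem{D}[T]{Definition}
\theoremstyle{remark}
\newtheorem{remark}[T]{Remark}

\newcommand{\calo}{\mathcal O}
\newcommand{\E}{\mathcal E}
\newcommand{\PP}{\mathbb P}
\newcommand{\lam}{\lambda_{-1}}
\DeclareMathOperator{\gr}{gr}
\DeclareMathOperator{\Perf}{Perf}
\DeclareMathOperator{\Vect}{Vect}
\DeclareMathOperator{\Coh}{Coh}
\DeclareMathOperator{\Spec}{Spec}
\DeclareMathOperator{\Proj}{Proj}
\DeclareMathOperator{\Sym}{Sym}
\DeclareMathOperator{\Tor}{Tor}
\DeclareMathOperator{\Ext}{Ext}
\DeclareMathOperator{\id}{id}
\DeclareMathOperator{\pr}{pr}

\title{The functorial excess formula via the Postnikov filtration}
\author{Claude}
\date{Autonomous unpublished manuscript}

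\begin{document}

\begin{abstract}
We give a short proof of Eriksson's theorem that the excess formula has a unique functorial lift to Deligne's virtual category. The lift is read off from the Postnikov filtration of the derived fibre product, and it has no ambiguity of sign. Uniqueness is reduced to a computation in $K_1$. We also show that over a fixed base, uniqueness requires a normalization which the original proof uses but the original statement omits. Over the integers, for stacks with affine stabilizers, that normalization is automatic up to sign.
\end{abstract}

\maketitle
\tableofcontents

\section{Introduction}

Consider a Cartesian square
\begin{equation}\label{square}
\vcenter{\xymatrix{X \ar[r]^{g'} \ar[d]_{f'} \ar@{}[dr]|{\E} & Y \ar[d]^f \\ X' \ar[r]^g & Y'}}
\end{equation}
in which $f$ and $f'$ are projective local complete intersection (lci) morphisms. We call it an \emph{excess square}. If $E$ is its excess bundle, the excess formula states that
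$$f'_!\bigl(\lam(E)\otimes {g'}^!x\bigr)=g^!f_!x$$
in $K_0(X')$ for all $x\in K_0(Y)$. In Deligne's approach to Riemann--Roch \cite{De}, such equalities are to be replaced by canonical isomorphisms in the virtual category, the fundamental groupoid of the $K$-theory space. Eriksson \cite[Theorem 4.1]{Er} did this for the excess formula, up to sign, and characterized the isomorphism by a list of properties. He defines it by deformation to the normal cone, follows each property through the deformation, and then glues over the factorizations of $f$.

The proof given here uses none of these steps for existence. The derived fibre product $Z$ of $X'$ and $Y$ over $Y'$ satisfies $\pi_n\calo_Z=\Lambda^nE$. The Postnikov filtration of $\calo_Z$ therefore filters the functor $g^*f_*$, and additivity gives the isomorphism. All its properties but one follow from the naturality of this filtration. The exception is compatibility with composition, which says that the associated graded object of a double filtration can be formed in either order. The argument works in the virtual category itself, a refinement that was suggested in \cite[Section 2]{Er}.

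For uniqueness we subtract two solutions. Their difference is a family of homomorphisms $K_0(Y)\to K_1(X')$, and it vanishes by a computation in abelian groups.

One point of the statement needs care. Besides the properties (a)--(e) of \cite{Er}, Theorem \ref{main} lists a property (f): the isomorphism is the identity on $\calo_Y$ when $f$ is a Cartier divisor and $g=\id$. The proof in \cite{Er} uses this and treats it as a consequence of (a). Over a fixed base it is not one, and (a)--(e) do not give uniqueness over $\Spec\mathbb Q$ (Proposition \ref{counter}). If the base is allowed to vary, so that the family is defined over $\Spec\mathbb Z$, then (f) does follow from (a) up to sign, provided that the stacks have affine stabilizers or that (a) is imposed for non-representable morphisms too (Proposition \ref{absolute}). We do not know whether (f) is redundant over $\mathbb Z$ when both provisos fail.

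The identification of the Tor sheaves with $\Lambda^nE$, and the idea of deriving the formula from it, are classical. See \cite[VII]{SGA6} and above all Thomason \cite[\S3]{Th2}, who obtains the formula up to homotopy; a recent use is \cite[Theorem 3.2]{ACLP}. Khan \cite{Kh1} constructs a homotopy for derived stacks by deformation to the normal cone, without treating composition or uniqueness. What we add on the side of existence is that Thomason's method yields all the compatibilities, through Lemma \ref{degenerate}. Our uniqueness proof for closed immersions keeps Eriksson's plan of deforming and then splitting. For projective bundles we adapt the diagonal argument of Panin and Smirnov; see \cite{Pa,Na}. No result of \cite{Er} is used.

Sections \ref{prelim} and \ref{construction} fix conventions and define the isomorphism, and Section \ref{formulation} states the theorem. Uniqueness is proved in Sections \ref{closed} and \ref{bundles}, and existence in Section \ref{existence}. Section \ref{normalization} discusses (f). The appendix is needed only for stacks with non-affine stabilizers.

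\section{Preliminaries and conventions}\label{prelim}

As in \cite{Er}, stacks are noetherian Artin stacks over a base scheme $S$ with the resolution property: every coherent sheaf is a quotient of a vector bundle. Morphisms are representable, although the existence proof does not use this for $g$ or for the base changes in (a). Put $\PP(W)=\Proj\Sym W^\vee$. A projective lci morphism is a regular closed immersion followed by a projective bundle projection, and any closed immersion of its source into a projective bundle over its target is regular \cite[VIII, \S1]{SGA6}. The resolution property passes to stacks projective over a given one.

\subsection*{Complexes}
For a possibly derived stack $Z$, let $D(Z)$ be the stable $\infty$-category of quasi-coherent complexes, with homology sheaves $\pi_n$ and truncations $\tau_{\ge n}$. Its heart consists of the quasi-coherent sheaves on the underlying classical stack. The functors $f^*$, $f_*$ and $\otimes$ on complexes are derived. We use three standard facts \cite[3.4.2.2, 3.4.2.6, 6.1.3.2]{SAG}, \cite[\S1]{Kh2}:
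\begin{itemize}
\item for $f$ proper and representable, $f_*$ satisfies the projection formula and commutes with every derived base change;
\item for $f$ affine, $f_*$ is t-exact;
\item for $f$ projective lci, $f_*$ preserves perfect complexes.
\end{itemize}
The base change and projection formula maps are adjoint to maps built from counits. Consequently they are compatible with each other, with composition, and with pasting squares in either direction. For example, in a derived Cartesian square $h\kappa=\iota p$, the two ways of obtaining from them an isomorphism
\begin{equation}\label{kunneth}
\iota_*N\otimes h_*M\simeq (h\kappa)_*(p^*N\otimes\kappa^*M)
\end{equation}
agree, since both are adjoint to the tensor product of the two counits.

\begin{TL}\label{perf}
If $X$ has affine diagonal, then $D^b(\Vect X)\to\Perf X$ is an equivalence.
\end{TL}
\begin{proof}
Choose $u:\Spec R\to X$ faithfully flat with $R$ noetherian; it is affine. Every quasi-coherent sheaf embeds in $u_*I$ for some injective module $I$. For any quasi-coherent sheaf $\mathcal F$ we have $\Ext^n_{D(X)}(\mathcal F,u_*I)=\Ext^n_R(u^*\mathcal F,I)=0$ when $n>0$. Hence $D^b(\Coh X)$ is the full subcategory of $D(X)$ of bounded complexes with coherent homology. By the resolution property, its objects of finite Tor-dimension form $D^b(\Vect X)$.
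\end{proof}

If the stabilizers of $X$ are affine, then $X=[U/GL_n]$ with $U$ quasi-affine \cite{To,Gr}, so its diagonal is affine. Whenever we use complexes we assume that this is so. The appendix removes the assumption.

\subsection*{Virtual categories}
For an exact category or a stable $\infty$-category $\mathcal C$, let $V(\mathcal C)$ be the fundamental Picard groupoid of its $K$-theory. An object $M$ of $\mathcal C$ defines an object $[M]$ of $V(\mathcal C)$. Deligne's virtual category is $V(X)=V(\Vect X)$. By Lemma \ref{perf} and the Gillet--Waldhausen theorem \cite[1.11.7]{TT} it equals $V(\Perf X)$; compare \cite{EF}. In particular, every object is isomorphic to $[M]$ for some perfect complex $M$.

We write $f^!$ and $f_!$ for the functors induced by $f^*$ and $f_*$, and also for the maps on $K$-groups. In \cite{Er}, $f_!$ is defined by the exact functor $f_*$ for a regular immersion, and by $f^*N\otimes\calo(j)\mapsto N\otimes\Sym^jW^\vee$ for the projection of $\PP(W)$. These are values of the derived direct image, so the definitions agree.

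The automorphism group of any object of $V(X)$ is $K_1(X)$. Dividing it by the subgroup of signs $\{-1\}\cdot K_0(X)$ gives the strictly commutative category $V_\pm(X)$ of \cite{Er}. We treat $V$ and $V_\pm$ together and write $A(X)$ for the automorphism group in either case. The projective bundle theorem \cite[\S8]{Qu}, \cite[Theorem 3.1]{Th1} says that for $\pi:\PP(W)\to B$ with $W$ of rank $r$, the map
\begin{equation}\label{pbt}
(a_0,\dots,a_{r-1})\mapsto \textstyle\sum_j \pi^!a_j\cdot\calo(j)
\end{equation}
is bijective on $K_0$ and on $K_1$. It is therefore bijective on $A$.

\subsection*{Filtrations}
A filtered object of a stable $\infty$-category $\mathcal C$ is a sequence $\cdots\to F^1\to F^0$ with $F^n=0$ for large $n$. Let $\gr^nF$ be the cofibre of $F^{n+1}\to F^n$, and let $\gr F=\bigoplus_n\gr^nF$. A graded object $(M_n)$ gives the \emph{split} filtration $F^n=\bigoplus_{m\ge n}M_m$. By the additivity theorem \cite[1.4.2]{Wa}, this functor from graded to filtered objects induces an equivalence of virtual categories. So there is a unique isomorphism of additive functors
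$$\alpha_F:[\gr F]\longrightarrow[F^0]$$
which is the identity on split filtrations. By uniqueness, $\alpha$ commutes with exact functors and with shifts of the indexing, and for a filtered vector bundle it is the usual additivity isomorphism of \cite[\S4]{De}.

\begin{TL}\label{fubini}
Let $B^{i,n}$ be a doubly filtered object, with associated graded objects $\gr_{I}$ in $i$ and $\gr_{II}$ in $n$. The following square of maps $\alpha$ commutes:
$$\xymatrix{[\gr_I\gr_{II}B]\ar[r]\ar[d] & [\gr_{II}B^{0,\bullet}]\ar[d]\\ [\gr_IB^{\bullet,0}]\ar[r] & [B^{0,0}].}$$
\end{TL}
\begin{proof}
The four maps are natural on the virtual category of doubly filtered objects. By additivity, applied twice, every object of that category is isomorphic to the class of a double filtration split by a bigrading. For such a filtration all four maps are the identity.
\end{proof}

For a vector bundle $E$ put $\Lambda(E)=\bigoplus_n\Lambda^nE[n]$ and $\lam(E)=[\Lambda(E)]$. Given an exact sequence $0\to E'\to E''\to E\to0$, filter $\Lambda(E'')$ by the powers of the ideal generated by $E'$. The map $a\otimes\bar b\mapsto a\wedge b$ identifies $\Lambda^iE'[i]\otimes\Lambda(E)$ with the $i$-th graded piece, so $\alpha$ gives
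$$\mu:\lam(E')\otimes\lam(E)\longrightarrow\lam(E'').$$
Since $[M[1]]\simeq-[M]$, in $V_\pm$ these are the object $\sum(-1)^n\Lambda^nE$ and the multiplicativity isomorphism used in \cite{Er}.

\section{A filtered excess isomorphism}\label{construction}

Let $\E$ be the excess square \eqref{square}, and let $Z$ be the derived fibre product of $X'$ and $Y$ over $Y'$. Its underlying classical stack is $X$:
$$\xymatrix{X\ar[r]^\iota\ar[dr]_{f'} & Z\ar[r]^r\ar[d]^p & Y\ar[d]^f\\ & X'\ar[r]^g & Y'.}$$
Choose a regular immersion of $Y$ in a projective bundle $P$ over $Y'$, and let $P'=X'\times_{Y'}P$. The \emph{excess bundle} $E$ is the kernel of the surjection of conormal bundles ${g'}^*N^\vee_{Y/P}\to N^\vee_{X/P'}$.

\begin{TL}\label{tor}
There is a natural isomorphism $\pi_1\calo_Z\simeq E$, and multiplication induces isomorphisms $\Lambda^nE\simeq\pi_n\calo_Z$ for all $n$.
\end{TL}
\begin{proof}
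Since $P$ is flat over $Y'$, $Z$ is also the derived fibre product of $P'$ and $Y$ over $P$. So we may suppose that $f$ is a closed immersion, with ideal $I$. The boundary map of $\Tor$, followed by restriction to $X$, is a natural map $\pi_1\calo_Z\to{g'}^*(I/I^2)$. The assertions can now be checked on charts, in the local ring $R$ of $X'$ at a point of $X$.

There $\pi_*\calo_Z$ is the homology of the Koszul algebra over $R$ on the images of a regular sequence $a_1,\dots,a_d$ generating $I$. These images generate the ideal $J$ of $X$. After an invertible linear substitution over $R$ they become $b_1,\dots,b_{d'},0,\dots,0$, where $b$ is a minimal system of generators of $J$. Since $f'$ is regular, $b$ is a regular sequence. The Koszul algebra is then $K(b)\otimes\Lambda^*(R^{d-d'})$, and its homology is the exterior algebra on $(R/J)^{d-d'}$. The boundary map identifies this module with the kernel of $(R/J)^d\to J/J^2$.
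\end{proof}

From now on we identify $E$ with $\pi_1\calo_Z$. It is thus independent of $P$ and contravariant in $\E$, and no gluing over factorizations is needed.

The \emph{Postnikov filtration} $\tau_{\ge n}\calo_Z$ is finite, with graded pieces $\iota_*\Lambda^nE[n]$. For $M\in\Perf Y$ put
$$F^n_\E(M)=p_*(\tau_{\ge n}\calo_Z\otimes r^*M).$$
Base change and the projection formula for $\iota$ give
\begin{equation}\label{pieces}
F^0_\E(M)\simeq g^*f_*M,\qquad \gr^nF_\E(M)\simeq f'_*(\Lambda^nE[n]\otimes{g'}^*M).
\end{equation}
The graded pieces are perfect, so $F_\E$ is an exact functor from $\Perf Y$ to the filtered objects of $\Perf X'$.

\begin{D}\label{def}
The \emph{filtered excess isomorphism} is the isomorphism of additive functors
$$\alpha_{F_\E}:f'_!\bigl(\lam(E)\otimes{g'}^!x\bigr)\longrightarrow g^!f_!x.$$
\end{D}

\section{Formulation of the main theorem}\label{formulation}

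\begin{T}\label{main}
In either of the categories $V$ and $V_\pm$ there is a unique family of isomorphisms of additive functors
$$\Psi_\E(x):f'_!\bigl(\lam(E)\otimes{g'}^!x\bigr)\longrightarrow g^!f_!x,$$
indexed by the excess squares, with the following properties.
\begin{enumerate}
\item[(a)] \textsc{Tor-independent base change.} Let $\widetilde\E\to\E$ be a morphism of excess squares, that is, a commutative cube with edges
$$q:\widetilde Y\to Y,\quad q':\widetilde Y'\to Y',\quad q'':\widetilde X\to X,\quad q''':\widetilde X'\to X'.$$
Suppose that the face containing $f,\widetilde f$ and the face containing $f',\widetilde f'$ are Cartesian and Tor-independent. Then ${q''}^*E\simeq\widetilde E$, and the base change isomorphisms of these faces identify ${q'''}^!\Psi_\E(x)$ with $\Psi_{\widetilde\E}(q^!x)$.

\item[(b)] \textsc{Projection formula.} The projection formulas for $f$ and $f'$ identify $\Psi_\E(x\otimes f^!y)$ with $\Psi_\E(x)\otimes g^!y$.

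\item[(c)] \textsc{Normalization.} Let $f$ be the inclusion of a Cartier divisor and $f'=\id$, so that $E=g^*\calo(-Y)$. For $x=f^!y$, the inverse of $\Psi_\E(x)$ is
$$g^!f_!x\simeq g^!(f_!\calo_Y\otimes y)\simeq g^!\bigl(\lam(\calo(-Y))\otimes y\bigr)\simeq\lam(E)\otimes{g'}^!x,$$
where the middle map comes from the Koszul resolution of $\calo_Y$.

\item[(d)] \textsc{Composition.} Let $\E''$ be the composite of two excess squares
$$\xymatrix{X\ar[r]^{g''}\ar[d]_{e'}\ar@{}[dr]|{\E} & Y\ar[d]^e\\ X'\ar[r]^{g'}\ar[d]_{f'}\ar@{}[dr]|{\E'} & Y'\ar[d]^f\\ X''\ar[r]^g & Y''.}$$
The excess bundles form an exact sequence $0\to{e'}^*E'\to E''\to E\to0$, and the square
$$\xymatrix@C=1.6pc{f'_!\bigl(\lam(E')\otimes e'_!(\lam(E)\otimes{g''}^!x)\bigr)\ar[r]\ar[d]_{\Psi_\E} & (f'e')_!\bigl(\lam(E'')\otimes{g''}^!x\bigr)\ar[d]^{\Psi_{\E''}}\\ f'_!\bigl(\lam(E')\otimes{g'}^!e_!x\bigr)\ar[r]^-{\Psi_{\E'}} & g^!f_!e_!x}$$
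commutes. Its top arrow is the projection formula for $e'$ followed by $\mu$.

\item[(e)] \textsc{Trivialization.} A trivialization $x\simeq0$ trivializes the source and the target of $\Psi_\E(x)$, and $\Psi_\E(x)$ respects these trivializations.

\item[(f)] \textsc{Transversal normalization.} If $f$ is the inclusion of a Cartier divisor and $g=\id$, then $\Psi_\E(\calo_Y)$ is the identity.
\end{enumerate}
It is the family of Definition \ref{def}. For a Tor-independent square it is the base change isomorphism.
\end{T}

\begin{remark}
The exact sequence in (d) is displayed in \cite{Er} in the opposite order, which is the one for normal bundles. For conormal bundles the natural maps go as written here.
\end{remark}

\section{The case of closed immersions, uniqueness}\label{closed}

Suppose that two families satisfy (a)--(f). For each $\E$ they differ by an additive automorphism of $g^!f_!$, which is the same thing as a homomorphism
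$$\delta_\E:K_0(Y)\longrightarrow A(X').$$
Properties (a), (b) and (d) become
\begin{align}
\delta_{\widetilde\E}(q^!x)&={q'''}^!\delta_\E(x),\label{A}\\
\delta_\E(x\cdot f^!y)&=\delta_\E(x)\cdot g^!y,\label{B}\\
\delta_{\E''}(x)&=\delta_{\E'}(e_!x)+f'_!\bigl(\lam(E')\cdot\delta_\E(x)\bigr).\label{C}
\end{align}
By (c), (f) and \eqref{B},
\begin{equation}\label{N}
\delta_\E(f^!y)=0\quad\text{if $f$ is a Cartier divisor and $f'$ or $g$ is the identity.}
\end{equation}
We must show that $\delta_\E=0$. If $f=\id$, then $\E$ is its own composite with itself, and \eqref{C} gives $\delta_\E=2\delta_\E$. So $\delta_\E=0$ in that case.

\begin{TL}\label{model}
Let $g':X\to Y$ be a morphism, $N$ a vector bundle on $Y$, and $N'\subseteq{g'}^*N$ a subbundle. Then $\delta=0$ for the square formed by the zero sections $X\to\PP(N'\oplus\calo)$ and $Y\to\PP(N\oplus\calo)$.
\end{TL}
\begin{proof}
By \eqref{A} we may suppose that $X$ is connected. Choose a tower of projective bundles $T\to X$ over which the pullback of $N$ has a complete flag $0=N_0\subset\dots\subset N_d$, with $N_{d'}$ the pullback of $N'$. Put $P_j=\PP(N_j\oplus\calo)$, so that $P_0=T$. The square formed by $T\to P_{d'}$ and $T\to P_d$ maps to the given one as in (a), and $A(\PP(N'\oplus\calo))\to A(P_{d'})$ is injective by \eqref{pbt}. By \eqref{A} it is enough to treat this new square.

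It is the composite of the squares
$$\xymatrix{P_{\min(j-1,d')}\ar[r]\ar[d] & P_{j-1}\ar[d]\\ P_{\min(j,d')}\ar[r] & P_j}$$
for $1\le j\le d$. The right arrow is a Cartier divisor. The bottom arrow is the identity if $j\le d'$, and the left arrow is the identity if $j>d'$. Moreover $K_0(P_j)\to K_0(P_{j-1})$ is onto by \eqref{pbt}. So $\delta=0$ for each of these squares by \eqref{N}, and for their composite by \eqref{C}.
\end{proof}

\begin{Prop}\label{immersion}
If $f$ is a closed immersion, then $\delta_\E=0$.
\end{Prop}
\begin{proof}
Let $I$ be the ideal and $N$ the normal bundle of $f$. Let $M$ be the blow-up of $\PP^1_{Y'}$ along $Y\times\{\infty\}$. We recall its properties \cite[5.1, B.6]{Fu}, \cite[IV]{FL}. The morphism $M\to Y'$ is projective lci. The fibre $Y'$ over $0$ and the exceptional divisor $P=\PP(N\oplus\calo)$ are Cartier divisors on $M$. The strict transform $\PP^1_Y\to M$ is a regular immersion, with ideal $I\cdot\calo_M(P)$. It meets $Y'$ in $Y\times\{0\}$, embedded by $f$, and it meets $P$ in $Y\times\{\infty\}$, embedded as the zero section.

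Define $M'$ and $P'$ from $f'$ in the same way. There is a morphism $G:M'\to M$ which pulls the divisors $Y'$ and $P$ back to $X'$ and $P'$. By the description of the ideals, $G^{-1}(\PP^1_Y)=\PP^1_X$. So $\PP^1_X\to M'$ and $\PP^1_Y\to M$ form an excess square $\mathcal M$.

Given $x\in K_0(Y)$, let $\bar x$ be its pullback to $\PP^1_Y$ and put $\xi=\delta_{\mathcal M}(\bar x)$. Write $j_0:X'\to M'$ and $j_\infty:P'\to M'$ for the inclusions. A Cartier divisor and a closed substack meeting it in a Cartier divisor are Tor-independent. So \eqref{A} and Lemma \ref{model} give
$$j_0^!\xi=\delta_\E(x),\qquad j_\infty^!\xi=0.$$
Both $\calo_M(-Y')$ and $\calo_M(-P)$ restrict to $\calo(-1)$ on $\PP^1_Y$. By the projection formula and \eqref{B},
\begin{align*}
j_{0!}j_0^!\xi=\xi\cdot G^!\bigl(1-\calo(-Y')\bigr)&=\delta_{\mathcal M}\bigl(\bar x\cdot(1-\calo(-1))\bigr)\\
&=\xi\cdot G^!\bigl(1-\calo(-P)\bigr)=j_{\infty!}j_\infty^!\xi=0.
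\end{align*}
Since $j_0$ is a section of $M'\to X'$, the map $j_{0!}$ is injective. Hence $\delta_\E(x)=0$.
\end{proof}

\section{Projective bundle projections, uniqueness}\label{bundles}

Write $\delta_f$ for the homomorphism attached to the square with $f'=f$ and $g=\id$. If $\E$ is Tor-independent, then both $\E$ and the identity square of $f'$ map to the identity square of $f$ as in (a). So \eqref{A} gives
\begin{equation}\label{transversal}
\delta_\E(x)=g^!\delta_f(x)=\delta_{f'}({g'}^!x).
\end{equation}

\begin{Prop}\label{projection}
If $f$ is a projective bundle projection $\pi:P\to B$, then $\delta_\E=0$.
\end{Prop}
\begin{proof}
By \eqref{transversal} it suffices to show that $\delta_\pi=0$. Let $\Delta:P\to P\times_BP$ be the diagonal and let $x\in K_0(P)$. Applying \eqref{pbt} to $\pr_1$, write
$$\Delta_!x=\textstyle\sum_j\pr_1^!x_j\cdot\pr_2^!\calo(j),\qquad x_j\in K_0(P).$$
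We have $\delta_{\id}=0$, and $\delta_\Delta=0$ by Proposition \ref{immersion}. So \eqref{C} for $\pr_2\Delta=\id$, followed by \eqref{B} and \eqref{transversal}, gives
$$0=\delta_{\pr_2}(\Delta_!x)=\textstyle\sum_j\pi^!\delta_\pi(x_j)\cdot\calo(j).$$
By \eqref{pbt}, every $\delta_\pi(x_j)$ is zero. Finally,
$$x=\pr_{1!}\Delta_!x=\textstyle\sum_jx_j\cdot\pi^!\pi_!\calo(j),$$
so $\delta_\pi(x)=0$ by \eqref{B}.
\end{proof}

Every excess square is the composite of one as in Proposition \ref{immersion} and one as in Proposition \ref{projection}. By \eqref{C}, this proves the uniqueness in Theorem \ref{main}. No assumption on stabilizers has been used.

\section{General excess isomorphism, existence}\label{existence}

Let $\Psi_\E$ be as in Definition \ref{def}. We verify its properties in $V$, which implies them in $V_\pm$. By naturality we may take $x=[M]$ and $y=[N]$ for perfect complexes $M$ and $N$.

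\begin{Prop}
The family $\Psi$ satisfies \textup{(a), (b), (c), (e)} and \textup{(f)}.
\end{Prop}
\begin{proof}
Property (e) holds for every isomorphism of additive functors. If $\E$ is Tor-independent, then $Z=X$ and the filtration has a single step. So $\Psi_\E$ is the base change isomorphism, which gives (f).

For (a), let $k:\widetilde Z\to Z$ be the induced morphism. Tor-independence of the two faces says that $\widetilde Z$ and $\widetilde X$ are the derived base changes of $Z$ and $X$ along $q'''$. Hence the filtration $k^*\tau_{\ge n}\calo_Z$ of $\calo_{\widetilde Z}$ has graded pieces
$$k^*\iota_*\Lambda^nE[n]=\widetilde\iota_*{q''}^*\Lambda^nE[n].$$
A finite filtration whose $n$-th graded piece is concentrated in degree $n$ is the Postnikov filtration. So $k^*\tau_{\ge n}\calo_Z\simeq\tau_{\ge n}\calo_{\widetilde Z}$. The resulting isomorphisms ${q''}^*\Lambda^nE\simeq\Lambda^n\widetilde E$ come from a map of algebras, so they are the exterior powers of the one in degree $1$. Base change for $p$ now gives an isomorphism of filtered objects
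$${q'''}^*F_\E(M)\simeq F_{\widetilde\E}(q^*M).$$
Base change is compatible with pasting and with the projection formula. Under \eqref{pieces}, this isomorphism therefore induces base change for $f$ on $F^0$ and base change for $f'$ on $\gr$. As $\alpha$ is natural and commutes with ${q'''}^*$, (a) follows.

For (b), the projection formula for $p$ gives an isomorphism of filtered objects
$$F_\E(M\otimes f^*N)\simeq F_\E(M)\otimes g^*N.$$
It induces the projection formula for $f$ on $F^0$ and the one for $f'$ on $\gr$, and $\alpha$ commutes with $-\otimes g^*N$.

For (c), we may suppose by (b) that $y=\calo$. Let $K$ be the Koszul complex $\calo(-Y)\to\calo$. The differential of $g^*K$ vanishes, so $g^*f_*\calo_Y=\calo\oplus E[1]$. The map in (c) is given by $\alpha$ for the filtration of this complex by the subcomplex $\calo$. Since $p$ is affine, $\Psi_\E$ is given by $\alpha$ for the filtration by $\tau_{\ge1}=E[1]$. Both filtrations are split by the same decomposition, so both maps are the identity of $[\calo\oplus E[1]]$.
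\end{proof}

It remains to prove (d). Let $Z$, $Z'$ and $Z''$ be the derived fibre products for $\E$, $\E'$ and $\E''$. They fit in a diagram with derived Cartesian squares
$$\xymatrix{X\ar[r]^\iota\ar[dr]_{e'} & Z\ar[r]^\kappa\ar[d]^p & Z''\ar[r]^{r''}\ar[d]^h & Y\ar[d]^e\\
& X'\ar[r]^{\iota'}\ar[dr]_{f'} & Z'\ar[r]^{r'}\ar[d]^{p'} & Y'\ar[d]^f\\
& & X''\ar[r]^g & Y''.}$$
Besides its Postnikov filtration, $\calo_{Z''}$ has the filtration $G^i=h^*\tau_{\ge i}\calo_{Z'}$. By base change and Lemma \ref{tor},
\begin{equation}\label{grG}
\gr^iG=\kappa_*p^*\Lambda^iE'[i],\qquad \pi_n\gr^iG={e'}^*\Lambda^iE'\otimes\Lambda^{n-i}E.
\end{equation}
The sheaves $\pi_*G^i$ and $\pi_*\gr^iG$ are graded right modules over $\pi_*\calo_{Z''}=\Lambda^*E''$. The action on \eqref{grG} is through $\Lambda^*E''\to\Lambda^*E$.

\begin{TL}\label{degenerate}
The sequences $0\to{e'}^*E'\to E''\to E\to0$ and
$$0\to\pi_*G^{i+1}\to\pi_*G^i\to\pi_*\gr^iG\to0$$
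are exact. The filtration $\pi_*G^i$ of $\Lambda^*E''$, with the identification \eqref{grG} of its graded pieces, is the one that defines $\mu$.
\end{TL}
\begin{proof}
Pullback preserves connectivity, so $\pi_nG^i=0$ for $n<i$. Hence $E''\to E$ is onto, and
$$\pi_iG^i\longrightarrow\pi_i\gr^iG={e'}^*\Lambda^iE'$$
is an isomorphism. By the first fact, $\pi_*\gr^iG$ is generated over $\Lambda^*E''$ by its part of degree $i$. By the second, $\pi_*G^i\to\pi_*\gr^iG$ is then onto. So the long exact sequences break up into the stated short ones. For $i=0$, the part of degree $1$ is the sequence of excess bundles.

The map ${e'}^*\Lambda^iE'=\pi_iG^i\to\Lambda^iE''$ is pullback along $h$. This is multiplicative, so it is the $i$-th exterior power of the inclusion ${e'}^*E'\to E''$. By descending induction on $i$, the ideal $\pi_*G^i$ is generated by the ${e'}^*\Lambda^mE'$ with $m\ge i$. It is therefore the $i$-th power of the ideal generated by ${e'}^*E'$. Being linear, the map to \eqref{grG} sends $a\wedge b$ to $a\otimes\bar b$.
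\end{proof}

\begin{Prop}
The family $\Psi$ satisfies \textup{(d)}.
\end{Prop}
\begin{proof}
Define an exact functor $\Phi:D(Z'')\to D(X'')$ by $\Phi(T)=(p'h)_*(T\otimes{r''}^*M)$, and put
$$B^{i,n}=\Phi(\tau_{\ge n}G^i).$$
We compute the four filtrations that occur in Lemma \ref{fubini}.

(i) By definition, $B^{0,n}=F^n_{\E''}(M)$.

(ii) The projection formula and base change for $h$ give $\Phi(h^*T)=p'_*(T\otimes{r'}^*e_*M)$. Hence $B^{i,0}=F^i_{\E'}(e_*M)$.

(iii) By Lemma \ref{degenerate}, $\tau_{\ge n}$ preserves the cofibre sequence $G^{i+1}\to G^i\to\gr^iG$. Since $\kappa_*$ is t-exact and $E'$ is locally free,
$$\tau_{\ge n}\gr^iG=\kappa_*\bigl(p^*\Lambda^iE'[i]\otimes\tau_{\ge n-i}\calo_Z\bigr).$$
The projection formulas for $\kappa$ and $p$ then give
$$\gr_I^iB^{\bullet,n}=f'_*\bigl(\Lambda^iE'[i]\otimes F_\E^{n-i}(M)\bigr),$$
where $F^m_\E=F^0_\E$ for $m<0$.

(iv) The projection formula for $\kappa\iota$ gives
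$$\gr_{II}^nB^{i,\bullet}=(f'e')_*\bigl((\pi_nG^i)[n]\otimes{g''}^*M\bigr).$$
By Lemma \ref{degenerate}, this is the filtration induced by the one that defines $\mu$.

These descriptions agree where they overlap. For (i) and (ii) on $B^{0,0}$, this is the pasting of base change isomorphisms. For (ii) and (iii) on $\gr_IB^{\bullet,0}$, it is \eqref{kunneth}. On $\gr_{II}B^{0,\bullet}$, (i) and (iv) use the same map. On $\gr_I\gr_{II}B$, (iii) and (iv) differ by the projection formula for $e'=p\iota$ and the identification $a\otimes\bar b\mapsto a\wedge b$, again by Lemma \ref{degenerate}.

The bigraded pieces of $B$ are perfect, so $B$ is a doubly filtered object of $\Perf X''$. By (i)--(iv), the commutative square of Lemma \ref{fubini} for $B$ is the square in (d).
\end{proof}

This completes the proof of Theorem \ref{main} for stacks with affine stabilizers, and in particular for schemes and algebraic spaces. The appendix deduces the general case.

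\section{The transversal normalization}\label{normalization}

The induction on the rank of $E$ in \cite[Section 5]{Er} starts from the assertion that (a) forces $\Psi_\E$ to be base change when $E=0$. That assertion, which contains (f), is later derived from the case of closed immersions \cite[Proposition 7.1]{Er}. We show that it has to be assumed in general.

\begin{Prop}\label{counter}
For $S=\Spec\mathbb Q$, properties \textup{(a)--(e)} do not determine $\Psi$, even in $V_\pm$.
\end{Prop}
\begin{proof}
Let $d_{f'}$ be the virtual relative dimension of $f'$, a locally constant function on $X$. Put
$$\delta_\E(x)=\{2\}\cdot f'_!\bigl(d_{f'}\cdot\lam(E)\cdot{g'}^!x\bigr)\in A(X').$$
Relation \eqref{A} holds because $d_{f'}$ is preserved by Tor-independent base change. Relation \eqref{B} is the projection formula. Relation \eqref{C} follows from $d_{f'e'}=d_{e'}+{e'}^*d_{f'}$ and the excess formula in $K_0$ for $\E$. Also $\delta_\E=0$ when $f'=\id$. So twisting $\Psi$ by $\delta$ gives another family satisfying (a)--(e). For the identity square of $\PP^1_{\mathbb Q}\to\Spec\mathbb Q$ we have $\delta(1)=\{2\}$, which is nontrivial in $\mathbb Q^*/\{\pm1\}$.
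\end{proof}

\begin{Prop}\label{absolute}
Let $S=\Spec\mathbb Z$ and work in $V_\pm$. Suppose that all stacks considered have affine stabilizers, or that \textup{(a)} is imposed for non-representable morphisms as well. Then \textup{(a)} implies \textup{(f)}, so \textup{(a)--(e)} determine $\Psi$.
\end{Prop}
\begin{proof}
Let $\delta$ be the difference between a family satisfying (a) and that of Definition \ref{def}, and let $f:Y\to Y'$ be a Cartier divisor. In the first case choose a representable morphism $Y'\to BGL_n$ \cite{To,Gr}; in the second take $n=0$. Together with the divisor, this defines a morphism
$$Y'\longrightarrow W=[\mathbb A^1/\mathbb G_m]\times BGL_n,$$
which is representable in the first case. Moreover $f$ is the Tor-independent pullback of the divisor $B\mathbb G_m\times BGL_n$. By \eqref{A}, $\delta_f(1)$ is pulled back from $A(W)$. It thus suffices to see that $A(W)=0$.

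Let $H\subseteq GL_n$ be a Borel subgroup. By \eqref{pbt}, $A(W)$ injects into $A([\mathbb A^1/\mathbb G_m]\times BH)$. The morphism $B\mathbb G_m^n\to BH$ is a tower of torsors under vector bundles, and $[\mathbb A^1/\mathbb G_m]\to B\mathbb G_m$ is a line bundle. For these regular quotient stacks, pullback along such torsors is bijective on $K$-groups \cite[Theorems 4.1 and 5.7]{Th1}. So the last group is $A(B\mathbb G_m^{n+1})$. Vector bundles on $B\mathbb G_m^{n+1}$ are the $\mathbb Z^{n+1}$-graded free abelian groups of finite rank, and $K_1(\mathbb Z)=\{\pm1\}$. Hence $K_1=\{-1\}\cdot K_0$ on this stack, and $A$ vanishes.
\end{proof}

\appendix
\section{Stacks with non-affine stabilizers}

Lemma \ref{perf} can fail for such stacks, for instance for the classifying stack of an abelian variety. We replace them by stacks with affine diagonal which have the same coherent sheaves.

We use the following theorem of Sch\"appi \cite[Theorems 2.1.1, 1.3.3 and 1.3.4]{Sc1}; see also \cite{Sc2}. Let $\mathcal A$ be a symmetric monoidal abelian category in which every object is a quotient of a dualizable one. Let $w$ be a faithful exact tensor functor from $\mathcal A$ to $R$-modules. Then $\mathcal A$ is the category of coherent sheaves on an fpqc stack with affine diagonal, and $w$ is pullback along a faithfully flat morphism from $\Spec R$. Morphisms into this stack, from an affine scheme or from another stack of this kind, correspond to right exact tensor functors from $\mathcal A$ to finitely presented sheaves.

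Apply this to $\Coh X$ and pullback to a smooth cover $\Spec R\to X$. We obtain a stack $X^a$, functorial in $X$, and a natural morphism $X\to X^a$ inducing $\Coh X^a\simeq\Coh X$. In particular $V(X^a)=V(X)$. The morphism $X\to X^a$ is faithfully flat because $\Spec R\to X^a$ is.

Let $Y=\Proj\mathcal R$ be projective over $Y'$. The same graded algebra defines a stack $Y^\flat$, projective over ${Y'}^a$, whose pullback to $Y'$ is $Y$. By Serre's theorem, coherent sheaves on $Y$ and on $Y^\flat$ are both given by finitely generated graded $\mathcal R$-modules, modulo those vanishing in large degrees. So $Y^\flat=Y^a$. Thus $X\mapsto X^a$ preserves projective bundles, closed immersions, and base changes of projective morphisms. By faithful flatness it also preserves regular immersions, Tor-independence and excess bundles. The functors $f^!$ and $f_!$ of \cite{Er}, with their base change and projection formulas, are defined within the categories of coherent sheaves, so they are unchanged.

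Lemma \ref{perf} and Sections \ref{construction} and \ref{existence} apply to the stacks $X^a$ as written. Indeed, apart from the resolution property and the affine diagonal, they use only statements that are local for the flat topology, and smooth charts of the original stacks serve as flat charts. So $\Psi_\E:=\Psi_{\E^a}$ satisfies (a)--(f), and Theorem \ref{main} holds for all the stacks of Section \ref{prelim}.

\end{document}
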